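\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\Tr}{Tr}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}

\title[Lieb-Thirring constant near the critical point]{The optimal Lieb-Thirring constant for interacting systems near the critical point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Particles in $\R^d$ with kinetic energy $(-\Delta)^s$ and repulsion $\lambda|x-y|^{-2s}$ obey a Lieb-Thirring inequality, whatever their statistics. Its optimal constant has a positive limit as $\lambda\to0$ exactly when $2s>d$. We determine the constant to leading order in a full neighborhood of the transition point $(s,\lambda)=(d/2,0)$, in every dimension, in terms of the root of a quadratic equation. In particular, for $2s=d$ it behaves like $(2\pi)^{d/2}\sqrt{\lambda/2}$.
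\end{abstract}

\maketitle

\section{Introduction}

The inequality of Lieb and Thirring \cite{LT} bounds the kinetic energy of fermions from below by an integral of a power of their density, with a constant independent of the particle number. Starting from the local approach of Lundholm and Solovej \cite{LS}, it was found that repulsion can take over the role of the Pauli principle \cite{LPS}. In the general form due to Lundholm, Nam and Portmann \cite{LNP}, for all $d\ge1$ and $s,\lambda>0$ there is a constant $C>0$ such that
\begin{equation}\label{eq:LT}
\mathcal E[\Psi]:=\Big\langle\Psi,\Big(\sum_{i=1}^N(-\Delta_i)^s+\sum_{i<j}\frac{\lambda}{|x_i-x_j|^{2s}}\Big)\Psi\Big\rangle\ge C\int_{\R^d}\rho_\Psi^{1+2s/d}
\end{equation}
for all $N\ge2$ and all $L^2$-normalized $\Psi\in H^s(\R^{dN})$. Here $\rho_\Psi$ is the one-body density, of total mass $N$. We write $C(s,\lambda)$ for the optimal constant. For $\lambda=0$ it is defined by testing only with functions satisfying $\int|x_i-x_j|^{-2s}|\Psi|^2<\infty$ for all $i<j$. For $2s\ge d$ this is a vanishing condition on the diagonal set.

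The constant $C(s,\lambda)$ measures how much exclusion the repulsion produces, and \cite{LNP} raised the problem of describing it at strong and at weak coupling. K\"ogler and Nam \cite{KN} proved that it tends to the Gagliardo-Nirenberg constant as $\lambda\to\infty$. At weak coupling it is known from \cite[Proposition 10]{LNP} that
\begin{equation}\label{eq:known}
C(s,\lambda)\ge c_{d,s}\min\{1,\lambda^{2s/d}\},\qquad \lim_{\lambda\to0}C(s,\lambda)=C(s,0),
\end{equation}
and that the power $\lambda^{2s/d}$ is correct when $2s<d$. Larson, Lundholm and Nam \cite{LLN} then showed that the vanishing condition alone yields a Lieb-Thirring inequality if and only if $2s>d$. Thus $(s,\lambda)=(d/2,0)$ is the point at which exclusion sets in. To our knowledge, the behavior of the constant at this point has not been determined, even as to its order in $\lambda$. This includes the ordinary Laplacian in the plane.

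This paper has two aims.
\smallskip

$\bullet$ We compute $C(s,\lambda)$, up to a factor tending to one, as $(s,\lambda)\to(d/2,0)$ in an arbitrary way. A single formula covers the mean-field regime, the critical line $2s=d$, and wave functions vanishing on the diagonal set. On the critical line, the bound \eqref{eq:known} turns out to have the wrong power of $\lambda$.
\smallskip

$\bullet$ For fixed $2s<d$ we identify the weak-coupling limit with the optimal constant of a one-body inequality. This gives an exact form of the equivalence between one-body and many-body inequalities found in \cite{LNP}.
\smallskip

Our results are asymptotic: they do not give $C(s,\lambda)$ at any fixed positive coupling. They also do not advance the central open question of the subject, the sharp fermionic constant in two and three dimensions. That constant is now known on the line \cite{RS}. For small eigenvalue moments in the plane, see \cite{FI}.

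\section{Main results}

\subsection{The critical point}
Put
\[
\omega=|\mathbb S^{d-1}|,\qquad b=\frac{\omega}{2(2\pi)^d},\qquad \delta=2s-d,\qquad q=1+\frac{2s}{d}=2+\frac\delta d .
\]
For $\lambda>0$, let $g$ be the positive root of $bg^2-\delta g-\omega\lambda=0$, that is,
\begin{equation}\label{eq:g}
g=\frac{\delta+\sqrt{\delta^2+4b\omega\lambda}}{2b}.
\end{equation}

\begin{theorem}[Optimal constant near the critical point]\label{thm:main}
For every $d\ge1$,
\[
\lim_{\substack{(s,\lambda)\to(d/2,0)\\ \lambda>0}}\ \frac{C(s,\lambda)}{(g/2)^{2s/d}}=1 .
\]
The same holds if \eqref{eq:LT} is restricted to symmetric wave functions.
\end{theorem}

\begin{corollary}\label{cor}
For every $d\ge1$,
\begin{align*}
C(d/2,\lambda)&=(1+o(1))\,(2\pi)^{d/2}\sqrt{\lambda/2}&&\text{as }\lambda\downarrow0,\\
C(s,0)&=(1+o(1))\,\frac{(2\pi)^d}{|\mathbb S^{d-1}|}\,(2s-d)&&\text{as }s\downarrow d/2 .
\end{align*}
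\end{corollary}

The first line is the case $\delta=0$ of Theorem~\ref{thm:main}. For the second, let $\lambda\to0$ at fixed small $\delta>0$, use \eqref{eq:known}, and note that $\delta^\delta\to1$ as $\delta\downarrow0$.

\begin{remark}
The critical constant is asymptotic to $\pi\sqrt{2\lambda}$ for the Laplacian in the plane, and to $\sqrt{\pi\lambda}$ for $\sqrt{-\Delta}$ on the line. By duality, for $2s=d$, the Hamiltonian in \eqref{eq:LT} with an added external potential $-V$ is bounded below by $-(1+o(1))(2g)^{-1}\int V_+^2$, uniformly in $N$ and $V$.
\end{remark}

\begin{remark}
The number $g$ is the strength of an effective contact interaction. Quadratic equations of this type occur in physics as fixed point equations of the renormalization group for inverse-square potentials; see \cite{KLSS}. The proof does not use this interpretation.
\end{remark}

\subsection{Interpolation inequalities}
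For $0<s<d/2$, write $D(\rho)=\iint\rho(x)\rho(y)|x-y|^{-2s}\,dx\,dy$. Let $C_{\rm H}(s)$ be the optimal constant in
\begin{equation}\label{eq:H}
\Tr\big[(-\Delta)^s\gamma\big]+\tfrac12D(\rho_\gamma)\ge C_{\rm H}(s)\int_{\R^d}\rho_\gamma^{q},
\end{equation}
where $\gamma$ ranges over all non-negative trace class operators on $L^2(\R^d)$. For $s\le1$, the Hoffmann-Ostenhof inequality allows one to restrict to operators of rank one. Then $C_{\rm H}(s)$ is the constant called $C_1$ in \cite[Section 2.3]{LNP}.

\begin{proposition}\label{prop}
For $0<s<d/2$ we have $\lim_{\lambda\to0}\lambda^{-2s/d}C(s,\lambda)=C_{\rm H}(s)$. Moreover, $C_{\rm H}(s)=(1+o(1))\,\omega/(2(d-2s))$ as $s\uparrow d/2$.
\end{proposition}

\subsection{Strategy and notation}
We keep the scheme of local uncertainty, local exclusion and covering from \cite{LS,LPS,LNP}, but each step now has to be asymptotically lossless. The main ingredient is Lemma~\ref{lem:trace}. It shows that kinetic and potential energy combine like two conductors in series, and their combined effect is \eqref{eq:g}.

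Several other ideas are classical. Freezing all particles but one goes back to Dyson \cite{Dy}. Superadditivity on cells is used as in the work of Lieb and Yngvason \cite{LY}, and completing a square in the density is due to Onsager. The proof of Lemma~\ref{lem:unc} adapts Rumin's method \cite{Ru}.

We shall use the positive numbers $\alpha=bg$ and $\beta=\alpha-\delta$. They tend to zero at the critical point and satisfy
\begin{equation}\label{eq:ab}
\omega\lambda=g\beta,\qquad 2\beta+\delta=2\alpha-\delta=\alpha+\beta\ge|\delta| .
\end{equation}
It suffices to prove Theorem~\ref{thm:main} along sequences $(s,\lambda)\to(d/2,0)$ of one of the following two types:
\[
\text{(A)}\quad \delta\log g\to0,\qquad\qquad \text{(B)}\quad |\delta\log g|\ge c>0 .
\]
In case (B) we have $g\le e^{-c/|\delta|}$. Since $g>\delta/b$, this forces $\delta<0$ eventually. It also gives $\beta/|\delta|\to1$.

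In Sections~\ref{sec:lower} and \ref{sec:upper}, limits and the word ``eventually'' refer to such a sequence, and we assume $3d/8\le s\le5d/8$. Constants $C$ depend only on $d$ and on the parameters shown as subscripts. We write $\hat u(p)=\int u(x)e^{-ip\cdot x}dx$ and $\|u\|_{\dot H^s}^2=\langle u,(-\Delta)^su\rangle$. We fix a radial function $\chi\in C_c^\infty(B(0,1))$ with $0\le\chi\le1$ and $\chi=1$ on $B(0,1/2)$.

\section{Lower bound}\label{sec:lower}

\subsection{Local kinetic energy}
When $d$ is even, $s$ may cross an integer. We therefore localize the kinetic energy with finite differences of a fixed order $m:=d>s$. Let $\Delta_hu=u(\cdot+h)-u$. For a convex set $\Omega$, put
\[
t_\Omega[u]=c_s\iint_{x,\,x+mh\in\Omega}\frac{|\Delta_h^mu(x)|^2}{|h|^{d+2s}}\,dx\,dh,\qquad
\frac1{c_s}=\int_{\R^d}\frac{|e^{ih_1}-1|^{2m}}{|h|^{d+2s}}\,dh .
\]
Then $t_{\R^d}[u]=\|u\|_{\dot H^s}^2$, and $t_\Omega$ is superadditive over disjoint sets. It does not change if a polynomial of degree less than $m$ is added to $u$.

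Let $P_Q$ be the orthogonal projection in $L^2(Q)$ onto these polynomials. We need Whitney's inequality in its averaged form (see \cite[Section 2]{DS}): for every cube $Q$,
\begin{equation}\label{eq:Whitney}
\|u-P_Qu\|_{L^2(Q)}^2\le\frac{C}{|Q|}\iint_{x,\,x+mh\in Q}|\Delta_h^mu(x)|^2\,dx\,dh .
\end{equation}

Until Section~\ref{ss:proof}, $Q=[0,1]^d$, $P=P_Q$, and $\|\cdot\|$ is the norm of $L^2(Q)$. Let $P^{(j)}$ project onto piecewise polynomials of degree less than $m$ on the dyadic cubes of side $2^{-j}$. We apply \eqref{eq:Whitney} on each of these cubes. Summing the geometric series over those $j$ for which $|h|\le\sqrt d\,2^{-j}$ gives
\begin{equation}\label{eq:dyadic}
\sum_{j\ge0}2^{2sj}\|(1-P^{(j)})u\|^2\le Ct_Q[u].
\end{equation}
In particular,
\begin{equation}\label{eq:Poincare}
\|(1-P)u\|^2\le Ct_Q[u].
\end{equation}

\subsection{Local uncertainty}

\begin{lemma}[Local uncertainty]\label{lem:unc}
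Let $u_n\in H^s(\R^d)$, and put
\[
\rho=\sum_n|u_n|^2,\quad \rho_0=\sum_n|Pu_n|^2,\quad M=\int_Q\rho,\quad \tau=\sum_nt_Q[u_n].
\]
There is $L\ge1$, depending only on $d$, such that $\rho_0\le LM$ on $Q$. Moreover, for all $\eps>0$,
\[
\int_Q\rho^q\le(1+\eps)\int_Q\rho_0^q+C_\eps M^{q-1}\tau .
\]
\end{lemma}

\begin{proof}
By equivalence of norms on polynomials and scaling, $|P^{(j)}v|^2\le L2^{jd}\|v\|^2$ pointwise. The case $j=0$ is the first claim.

Let $v_n=(1-P)u_n$ and $\rho_1=\sum_n|v_n|^2$. By \eqref{eq:dyadic}, the function
\[
F=\sum_{j\ge0}2^{2sj}\sum_n|(1-P^{(j)})v_n|^2
\]
satisfies $\int_QF\le C\tau$. If $\rho_1(x)\ge4L2^{jd}M$, then the inner sum at $x$ is at least $\rho_1(x)/4$, by the triangle inequality in $\ell^2$. Taking the largest such $j$ gives $F(x)\ge C^{-1}\rho_1(x)^qM^{1-q}$. If there is no such $j\ge0$, the same bound follows from the term $j=0$, which equals $\rho_1(x)$.

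Hence $\int_Q\rho_1^q\le CM^{q-1}\tau$. We conclude using $\sqrt\rho\le\sqrt{\rho_0}+\sqrt{\rho_1}$.
\end{proof}

\subsection{One particle and one scatterer}
Put
\[
A_1=\frac2g\,\frac{\beta}{\alpha+\beta},\qquad A_2=\frac2g\,\frac{\alpha}{\alpha+\beta}=\frac{2b}{\alpha+\beta},\qquad\text{so that}\quad A_1+A_2=\frac2g .
\]
For $0<r<1$ and $y\in Q$, write
\[
B_y=B\big(y,(m+2)r\big),\qquad V_y[u]=\frac\lambda2\int_Q\frac{|u(x)|^2}{|x-y|^{2s}}\,dx .
\]

\begin{lemma}\label{lem:trace}
Fix $r$. If $B_y\subset Q$, then for all $u\in H^s(\R^d)$,
\[
|Pu(y)|\le(1+o(1))\Big(\sqrt{A_1V_y[u]}+\sqrt{A_2t_{B_y}[u]}\Big)+C_r\sqrt{t_Q[u]}+C\beta\|u\| .
\]
The term $o(1)$ is independent of $u$ and $y$.
\end{lemma}

\begin{proof}
We translate so that $y=0$. Consider the probability density
\[
\mu(x)=\frac{\beta}{\omega r^\beta}\,|x|^{\beta-d}\,\mathbf 1_{|x|<r}.
\]
Its first moment is at most $\beta$. With $v=u-Pu$, this gives
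\begin{equation}\label{eq:split}
|Pu(0)|\le\Big|\int u\mu\Big|+\Big|\int v\mu\Big|+C\beta\|u\| .
\end{equation}
By the Cauchy-Schwarz inequality and \eqref{eq:ab},
\begin{equation}\label{eq:pot}
\Big|\int u\mu\Big|^2\le V_0[u]\,\frac2\lambda\int\mu^2|x|^{2s}
=V_0[u]\,\frac{2\beta^2r^\delta}{\lambda\omega(\alpha+\beta)}=r^\delta A_1V_0[u].
\end{equation}
It remains to bound $\int v\mu$ by the kinetic energy.

\smallskip
\noindent{\bf Step 1: the energy of $\mu$.}
Let $J(|p|)$ be the Fourier transform of the uniform probability measure on $\mathbb S^{d-1}$. Then
\[
\hat\mu(p)=(r|p|)^{-\beta}\,\beta\int_0^{r|p|}t^{\beta-1}J(t)\,dt .
\]
We have $|J|\le1$, and $J$ has a bounded primitive by the usual asymptotics of Bessel functions. Splitting the integral at $t=1$ yields $|\hat\mu(p)|\le(1+C\beta)(r|p|)^{-\beta}$. Therefore
\begin{equation}\label{eq:energy}
\frac1{(2\pi)^d}\int_{|p|\ge1}\frac{|\hat\mu(p)|^2}{|p|^{2s}}\,dp\le(1+o(1))\frac{2b}{2\beta+\delta}=(1+o(1))A_2 .
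\end{equation}
In particular, $\mu\in H^{-s}$. Since $\mu$ and the Bessel kernel are non-negative, the map $w\mapsto w\mu$ is bounded from $H^s$ to $L^1$. Thus the duality pairing with $\mu$ is the ordinary integral.

\smallskip
\noindent{\bf Step 2: a compactly supported potential.}
Let $E$ be the inverse Fourier transform of $(1-\chi(p/2))|p|^{-2s}$. Away from the origin, $E$ is smooth and decays rapidly with all its derivatives, uniformly in $s$. Hence $\Gamma=\chi(\cdot/r)E$ satisfies
\[
\hat\Gamma(p)=(1-\chi(p/2))|p|^{-2s}+\sigma(p),
\]
where $\sigma$ stays in a bounded set of Schwartz functions depending on $r$. The function $\psi=\Gamma*\mu$ is supported in $B(0,2r)$. By \eqref{eq:energy}, and since $|\hat\mu|\le1$ and $A_2\to\infty$,
\begin{equation}\label{eq:psi}
\|\psi\|_{\dot H^s}^2\le(1+o(1))A_2 .
\end{equation}

\smallskip
\noindent{\bf Step 3: duality.}
Let $\mathcal L$ be the operator whose quadratic form is $t_{\R^d}$ with the integration restricted to $|h|<r$. Its symbol is $|p|^{2s}+O_r(1)$. Consequently $\mathcal L\psi=\mu+R$ with
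\[
|\hat R(p)|\le C_r(1+|p|)^{-2s}.
\]
Since $4s>d$, we get $\|R\|_{L^2}\le C_r$.

The operator $\mathcal L$ has range $mr$, so $R$ is supported in the closure of $B_y$. Likewise, if $|h|<r$ and $\Delta_h^m\psi(x)\ne0$, then $x$ and $x+mh$ lie in $B_y$. Extend $v$ from $Q$ to a function in $H^s(\R^d)$ by cutting off the polynomial $Pu$ outside $Q$. The Cauchy-Schwarz inequality then gives
\[
\Big|\int v\mu\Big|\le|\langle\mathcal L\psi,v\rangle|+\Big|\int vR\Big|\le\|\psi\|_{\dot H^s}\sqrt{t_{B_y}[v]}+C_r\|v\| .
\]
Finally, $t_{B_y}[v]=t_{B_y}[u]$, and we insert \eqref{eq:Poincare}, \eqref{eq:pot} and \eqref{eq:psi} into \eqref{eq:split}.
\end{proof}

\subsection{Local exclusion}
Let $\mathcal P$ be the space of real polynomials of degree at most $2m-2$, and let $(e_a)$ be an orthonormal basis of $\mathcal P$ in $L^2(Q)$. Put $G_a=Pe_aP$, and let $C_0$ be the operator norm of $\sum_aG_a^2$.

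Given $0<\eps<1$, we choose the number of particles per cube to be
\[
\Lambda=\max\{1,2C_0/\eps\}\quad\text{in case (A)},\qquad \Lambda=\delta^2/g\quad\text{in case (B)}.
\]
In both cases,
\begin{equation}\label{eq:Lambda}
g\Lambda\to0,\qquad (g\Lambda)^\delta\to1,\qquad \Lambda\ge\max\{1,2C_0/\eps\}\ \text{ eventually}.
\end{equation}

A subscript $i$ on a one-body form or operator means that it acts in the variable $x_i$. We consider, on $L^2(Q^n)$, the form
\[
H_n=\sum_{i=1}^n(t_Q)_i+\sum_{i<j}\frac{\lambda}{|x_i-x_j|^{2s}},
\]
evaluated on restrictions of functions in $H^s(\R^{dn})$.

\begin{lemma}[Local exclusion]\label{lem:exc}
Eventually, for all $n\ge0$ and all $w\in\mathcal P$ with $0\le w\le L\Lambda$ on $Q$,
\[
H_n\ge\frac g2\Big(2\sum_{i=1}^n(PwP)_i-\|w\|^2-\eps\Lambda n\Big).
\]
\end{lemma}

\begin{proof}
Put $K=16L$. In Steps 1--3 we assume $n\le K\Lambda$. Let $0<\eta<1$ be a small number, to be fixed in Step 3.

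\smallskip
\noindent{\bf Step 1: freezing all particles but one.}
In case (A), $n$ is bounded. Suppose that the balls $B_{y_1},\dots,B_{y_{n-1}}$ are disjoint and contained in $Q$. By Cauchy-Schwarz,
\[
\big(\sqrt{A_1V}+\sqrt{A_2t}\big)^2\le\frac2g(V+t).
\]
We square the bound of Lemma~\ref{lem:trace} and sum over the points. Since $g,\beta\to0$, we obtain eventually
\begin{equation}\label{eq:A}
\frac g2\sum_j|Pu(y_j)|^2\le(1+\eta)\Big(t_Q[u]+\sum_jV_{y_j}[u]\Big)+\eta g\|u\|^2 .
\end{equation}

In case (B) we have $gA_1/2\le1$ and $g\Lambda A_2/2\le\Lambda\alpha/|\delta|=b|\delta|\to0$. Hence
\[
\frac g2\Big(A_1+2K\Lambda(A_2+C_r^2)\Big)\le1+o(1).
\]
Lemma~\ref{lem:trace} and a weighted Cauchy-Schwarz inequality then give, eventually and whenever $B_y\subset Q$,
\begin{equation}\label{eq:B}
\frac g2|Pu(y)|^2\le(1+\eta)\Big(\frac{t_Q[u]}{K\Lambda}+V_y[u]\Big)+\eta g\|u\|^2 .
\end{equation}

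For $i\ne j$, define an operator $D_{ij}$ on $L^2(Q^n)$ by
\[
\langle\Phi,D_{ij}\Phi\rangle=\int_{Q^{n-1}}\big|(P_i\Phi)|_{x_i=x_j}\big|^2\prod_{k\ne i}dx_k .
\]
Then $0\le D_{ij}\le L$. In case (A), let $\theta_{ij}$ be the indicator function of the event that the balls $B_{x_k}$, $k\ne i$, are disjoint and contained in $Q$. In case (B), let it be the indicator function of $B_{x_j}\subset Q$. In both cases $\theta_{ij}$ commutes with $D_{ij}$.

We apply \eqref{eq:A} or \eqref{eq:B} in the variable $x_i$ and sum over $i$. Each pair potential is used twice, with weight $\lambda/2$. Thus
\begin{equation}\label{eq:step1}
(1+\eta)H_n\ge\frac g2\sum_{i\ne j}\theta_{ij}D_{ij}-\eta gn^2 .
\end{equation}

\smallskip
\noindent{\bf Step 2: reduction to polynomials.}
Fix $i\ne j$. Let $S=\{1,\dots,n\}$ in case (A) and $S=\{i,j\}$ in case (B), and put $\Pi=\prod_{k\in S}P_k$. Since $0\le\theta_{ij}D_{ij}\le L$,
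\[
\theta_{ij}D_{ij}\ge(1-\eta)\,\Pi\,\theta_{ij}D_{ij}\,\Pi-\eta^{-1}L(1-\Pi).
\]
The function $\theta_{ij}$ depends only on the variables indexed by $S\setminus\{i\}$. In these variables, $\{\theta_{ij}=0\}$ has measure at most $C_{|S|}r$. The range of $\Pi$ consists of polynomials in the variables indexed by $S$, and $|S|$ is bounded. We can therefore fix $r$, depending on $\eta$ and $\eps$, such that
\[
\Pi(1-\theta_{ij})D_{ij}\Pi\le\eta .
\]

The operator $D_{ij}^0=P_jD_{ij}P_j$ commutes with $\Pi$, so $\Pi D_{ij}\Pi\ge D^0_{ij}-L(1-\Pi)$. Altogether,
\[
\theta_{ij}D_{ij}\ge D_{ij}^0-C\eta-C_\eta(1-\Pi).
\]
By \eqref{eq:Poincare}, $1-\Pi\le C\sum_{k\in S}(t_Q)_k$. After summation over $i\ne j$ and multiplication by $g$, these terms are at most $C_\eta gn^2H_n$ in case (A) and $C_\eta gnH_n$ in case (B). Both are $o(1)H_n$, by \eqref{eq:Lambda}. Since $\sum_{i\ne j}D^0_{ij}\le Ln^2$, \eqref{eq:step1} eventually gives
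\begin{equation}\label{eq:step2}
H_n\ge\frac g2\Big(\sum_{i\ne j}D^0_{ij}-C_1\eta n^2\Big),
\end{equation}
with $C_1$ depending only on $d$.

\smallskip
\noindent{\bf Step 3: completing the square.}
The product of two polynomials of degree less than $m$ lies in the complex span of $\mathcal P$. Parseval's identity therefore shows that $D_{ij}^0=\sum_a(G_a)_i(G_a)_j$. For any $w=\sum_aw_ae_a\in\mathcal P$, it follows that
\begin{equation}\label{eq:square}
\sum_{i\ne j}D^0_{ij}\ge\sum_a\Big(\sum_i(G_a)_i\Big)^2-C_0n\ge2\sum_i(PwP)_i-\|w\|^2-C_0n .
\end{equation}
Choose $\eta$ such that $C_1\eta\le\eps/(2K)$. Then $C_0n+C_1\eta n^2\le\eps\Lambda n$, and the lemma is proved for $n\le K\Lambda$.

\smallskip
\noindent{\bf Step 4: large $n$.}
First let $K\Lambda/4\le n\le K\Lambda$. We use \eqref{eq:step2} and \eqref{eq:square} with the constant function $w=n$. Since $\sum_i(1-P_i)\le CH_n$, we find
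\[
(1+Cgn)H_n\ge\frac{g n^2}2\Big(1-\frac{C_0}n-C_1\eta\Big)\ge\frac38gn^2 .
\]
Hence, eventually, $H_n\ge gn^2/4\ge gL\Lambda n$.

If $n>K\Lambda$, we divide the particles into groups with sizes in $[K\Lambda/4,K\Lambda]$ and drop the interactions between groups. This gives $H_n\ge gL\Lambda n$ again. The claim follows because $PwP\le L\Lambda$.
\end{proof}

\subsection{Proof of the lower bound}\label{ss:proof}
Let $\Psi$ be normalized, and write $\rho=\rho_\Psi$. For any cube $Q$, put $M_Q=\int_Q\rho$. Let $\mathcal E_Q$ be the expectation of $\sum_i(t_Q)_i$ plus that of the interactions between pairs of particles which both lie in $Q$. Then $\mathcal E[\Psi]\ge\sum_Q\mathcal E_Q$ for any family of disjoint cubes. Put
\[
\kappa=\frac g2\,\Lambda^{2-q}.
\]
By \eqref{eq:Lambda}, $\kappa=(1+o(1))(g/2)^{2s/d}$. Since $q\to2$, we also have eventually
\begin{equation}\label{eq:elem}
|x^q-x^2|\le\eps x\qquad\text{for }0\le x\le L .
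\end{equation}

\smallskip
\noindent{\bf Step 1: one cube.}
Let $Q$ be the unit cube, and suppose that $M_Q\le\Lambda$. Write the one-body density matrix of $\Psi$ as $\sum_n|u_n\rangle\langle u_n|$, and define $\rho_0$ as in Lemma~\ref{lem:unc}. Then $\rho_0\in\mathcal P$, $0\le\rho_0\le L\Lambda$ and $\int_Q\rho_0\le M_Q$.

We decompose the configuration space according to which particles lie in $Q$, and freeze the remaining ones. On each piece we apply Lemma~\ref{lem:exc} with $w=\rho_0$. The expectation of $\sum_i(PwP)_i$, summed over all pieces, is $\int_Qw\rho_0$. Therefore
\[
\mathcal E_Q\ge\frac g2\Big(\int_Q\rho_0^2-\eps\Lambda M_Q\Big)\ge\kappa\int_Q\rho_0^q-\eps g\Lambda M_Q ,
\]
where the second inequality uses \eqref{eq:elem} with $x=\rho_0/\Lambda$.

We now apply Lemma~\ref{lem:unc}, noting that $\tau\le\mathcal E_Q$ and $\kappa M_Q^{q-1}\le g\Lambda/2\to0$. After scaling we obtain, eventually and for every cube with $M_Q\le\Lambda$,
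\begin{equation}\label{eq:cube}
\kappa\int_Q\rho^q\le(1+2\eps)\,\mathcal E_Q+2\eps g\Lambda\frac{M_Q}{|Q|^{2s/d}} .
\end{equation}

\smallskip
\noindent{\bf Step 2: covering.}
Let $Q_0$ be a cube with $M_{Q_0}\ge\Lambda$. The covering lemma \cite[Lemma 9]{LNP} provides a division of $Q_0$ into finitely many cubes $Q$ such that $M_Q<\Lambda$ and
\[
\Sigma:=\Lambda\sum_Q\frac{M_Q}{|Q|^{2s/d}}\le a\sum_Q\frac{M_Q^2}{|Q|^{2s/d}} .
\]
In our range of $s$, the constant $a$ can be taken to depend only on $d$. By \eqref{eq:elem} with $x=M_Q/\Lambda$ and Jensen's inequality,
\[
\Sigma\le a\Lambda^{2-q}\int_{Q_0}\rho^q+a\eps\Sigma .
\]
If $\eps<1/(8a)$, this implies $2\eps g\Sigma\le8a\eps\kappa\int_{Q_0}\rho^q$. Summing \eqref{eq:cube}, we arrive at
\[
(1-8a\eps)\,\kappa\int_{Q_0}\rho^q\le(1+2\eps)\,\mathcal E[\Psi].
\]
If instead $M_{Q_0}<\Lambda$, we apply \eqref{eq:cube} to $Q_0$ itself. The last term there tends to zero as $Q_0$ increases to $\R^d$.

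Letting $Q_0\uparrow\R^d$, we conclude that eventually $C(s,\lambda)\ge\kappa(1-8a\eps)/(1+2\eps)$. Since $\eps$ is arbitrary, this is the lower bound in Theorem~\ref{thm:main}. \qed

\section{Upper bound}\label{sec:upper}

Fix a real function $u\in C_c^\infty(\R^d)$ with $\int u^2=1$ and with support of diameter at most one. Constants may now depend on $u$. We will use that
\begin{equation}\label{eq:CS}
\int u(x)^2u(x+z)^2\,dx\le\mathbf 1_{|z|\le1}\int u^4 .
\end{equation}
All trial states below are symmetric.

\subsection{The mean-field case}
In case (B), take $\Psi=u^{\otimes N}$ with $N=\lceil(g\delta^2)^{-1}\rceil$. By \eqref{eq:CS} and \eqref{eq:ab}, and since $gN\to\infty$ and $\beta/|\delta|\to1$,
\[
\mathcal E[\Psi]\le CN+\frac{N^2}2\,\frac{\omega\lambda}{|\delta|}\int u^4=(1+o(1))\,\frac g2N^2\int u^4 .
\]
On the other hand, $\int\rho_\Psi^q=(1+o(1))N^q\int u^4$. Because $(gN)^\delta\to1$, the ratio is at most $(1+o(1))(g/2)^{2s/d}$.

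\subsection{A two-body profile}
In case (A), pair correlations contribute at leading order. Define
\[
\varphi(x)=\alpha\int_0^1t^{\alpha-1}\chi(x/t)\,dt,\qquad f=1-\varphi .
\]
Then $0\le\varphi\le1$, the function $\varphi$ is supported in $B(0,1)$, and $f(x)\le(2|x|)^\alpha$.

\begin{lemma}\label{lem:profile}
We have $\|\varphi\|_{L^2}\le C\alpha$ and
\[
\|\varphi\|_{\dot H^s}^2\le(1+o(1))\frac g2\,\frac\alpha{\alpha+\beta},\qquad
\frac\lambda2\int_{|x|<1}\frac{f^2}{|x|^{2s}}\le(1+o(1))\frac g2\,\frac\beta{\alpha+\beta}.
\]
\end{lemma}

\begin{proof}
The last bound follows from $f\le(2|x|)^\alpha$ and \eqref{eq:ab}. For the others, we regard $\hat\chi$ as a function of the radius and write
\[
\hat\varphi(p)=\alpha|p|^{-d-\alpha}\int_0^{|p|}t^{\alpha+d-1}\hat\chi(t)\,dt .
\]
By Fourier inversion, $\int_0^\infty t^{d-1}\hat\chi(t)\,dt=1/(2b)$. Hence $|\hat\varphi|\le C\alpha$ everywhere, and
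\[
|\hat\varphi(p)|\le\alpha|p|^{-d-\alpha}\Big(\frac1{2b}+C\alpha+\frac C{|p|}\Big)\qquad\text{for }|p|\ge1 .
\]
This gives the $L^2$ bound. It also gives
\[
\|\varphi\|_{\dot H^s}^2\le(1+o(1))\frac{\alpha^2}{2b(2\alpha-\delta)}+C\alpha^2 ,
\]
which is the claim, since $2\alpha-\delta=\alpha+\beta\to0$ and $\alpha=bg$.
\end{proof}

\subsection{The correlated trial state}
In case (A), let $N=\lceil g^{-2}\rceil$ and $R=N^{-8d-12}$. The assumption $\delta\log g\to0$ implies
\begin{equation}\label{eq:scales}
N^\delta\to1,\qquad R^\delta\to1,\qquad \beta\log R\to0 .
\end{equation}
We take
\[
\Psi=u^{\otimes N}\,\Xi\,\prod_{i<j}f\Big(\frac{x_i-x_j}R\Big),
\]
where
\[
\Xi=\prod_i\prod_{\substack{j<k\\ j,k\ne i}}\Big(1-\chi\Big(\frac{x_i-x_j}{2R}\Big)\chi\Big(\frac{x_i-x_k}{2R}\Big)\Big).
\]
The factor $\Xi$ vanishes whenever a particle lies within distance $R$ of two others.

\smallskip
\noindent{\bf Norm and density.}
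We have $|\Psi|\le|u^{\otimes N}|$, with equality unless two particles are within distance $2R$. Hence $\|\Psi\|_{L^2}\to1$ and $\rho_\Psi\ge Nu^2(1-CN^2R^d)$. By \eqref{eq:scales},
\begin{equation}\label{eq:dens}
\int\rho_\Psi^q\ge(1-o(1))N^2\int u^4 .
\end{equation}

\smallskip
\noindent{\bf Interaction energy.}
For each pair we keep only the factor $f$ belonging to that pair. By \eqref{eq:CS}, the interaction energy is at most
\[
N^2\int u^4\ \Big(R^{-\delta}\,\frac\lambda2\int_{|x|<1}\frac{f^2}{|x|^{2s}}+\frac{\omega\lambda}2\int_R^1\frac{dr}{r^{1+\delta}}\Big).
\]
The second term in the bracket is $O(g\beta|\log R|)=o(g)$. By Lemma~\ref{lem:profile}, the interaction energy is therefore at most
\begin{equation}\label{eq:int}
\frac g2\Big(\frac\beta{\alpha+\beta}+o(1)\Big)N^2\int u^4 .
\end{equation}

\smallskip
\noindent{\bf Kinetic energy.}
Freeze $y=(x_2,\dots,x_N)$, and put $\varphi_j(x)=\varphi((x-x_j)/R)$. Wherever $\Xi\ne0$, at most one of the $\varphi_j$ is non-zero. Thus, as a function of $x=x_1$, the wave function equals
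\[
F_y(x)=u(x)\,\Xi(x,y)\Big(1-\sum_{j\ge2}\varphi_j(x)\Big)
\]
times a constant of modulus at most $\prod_{j\ge2}|u(x_j)|$. We shall use that multiplication by a function with $m$ bounded derivatives is bounded on $H^s$, with norm controlled by the $C^m$ norm.

Suppose first that the points of $y$ have mutual distances at least $\sqrt R$. Then $\Xi\equiv1$. Writing $u=u(x_j)+(u-u(x_j))$ and rescaling by $R$, we get
\[
\|u\varphi_j\|_{\dot H^s}\le R^{-\delta/2}\big(|u(x_j)|\,\|\varphi\|_{\dot H^s}+CR\big).
\]
Away from the diagonal, the kernel of $(-\Delta)^s$ is bounded by $C|x-x'|^{-d-2s}$. So for $j\ne k$,
\[
|\langle u\varphi_j,(-\Delta)^su\varphi_k\rangle|\le CR^{2d-(d+2s)/2}\le CR^d .
\]
Consequently, for every $\eps>0$,
\begin{equation}\label{eq:good}
\|F_y\|_{\dot H^s}^2\le(1+\eps)R^{-\delta}\|\varphi\|_{\dot H^s}^2\sum_{j\ge2}u(x_j)^2+C_\eps .
\end{equation}

The remaining configurations $y$ have probability at most $CN^2R^{d/2}$ under $\prod_{j\ge2}u(x_j)^2$. For these, let $\Xi_y$ be the product of the factors of $\Xi$ that do not involve $x$. Then
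\[
F_y=\Xi_yu+u(\Xi-\Xi_y)-\sum_ju\,\Xi\,\varphi_j .
\]
At most $CN^2$ factors of $\Xi$ depend on $x$, and all of them are bounded by one. In the variable $x/R$, the functions $u\Xi$ and $u(\Xi-\Xi_y)$ therefore have $C^m$ norm at most $CN^{2m}$. In this variable the support of the second function has measure at most $CN$. Hence
\[
\|F_y\|_{\dot H^s}\le C+CR^{-\delta/2}N^{2m+1}.
\]
These configurations contribute at most $CN^{4m+5}R^{d/2}=o(1)$ to the total kinetic energy.

We integrate \eqref{eq:good} over $y$, multiply by $N$, and use Lemma~\ref{lem:profile} together with $N=o(gN^2)$. Since $\eps$ is arbitrary, the kinetic energy is at most
\begin{equation}\label{eq:kin}
\frac g2\Big(\frac\alpha{\alpha+\beta}+o(1)\Big)N^2\int u^4 .
\end{equation}

Adding \eqref{eq:int} and \eqref{eq:kin} and dividing by \eqref{eq:dens} gives $C(s,\lambda)\le(1+o(1))g/2$. In case (A) this equals $(1+o(1))(g/2)^{2s/d}$. The proof of Theorem~\ref{thm:main} is complete. \qed

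\section{Interpolation inequalities}

\begin{proof}[Proof of Proposition~\ref{prop}]
As in \cite{LNP}, the lower bound rests on the Lieb-Oxford inequality for homogeneous potentials \cite[Lemma 16]{LNP}. It states that, for $0<2s<d$,
\[
\Big\langle\Psi,\sum_{i<j}|x_i-x_j|^{-2s}\Psi\Big\rangle\ge\tfrac12D(\rho_\Psi)-C_{\rm LO}\int\rho_\Psi^q ,
\]
with $C_{\rm LO}$ depending only on $d$ and $s$. We apply \eqref{eq:H} to $\lambda$ times the one-body density matrix of $\Psi$ and obtain
\[
C(s,\lambda)\ge C_{\rm H}(s)\lambda^{2s/d}-C_{\rm LO}\lambda .
\]
The last term is $o(\lambda^{2s/d})$.

Conversely, let $\gamma=\sum_{k=1}^\ell n_k|u_k\rangle\langle u_k|$, with $n_k>0$ and normalized $u_k\in H^s(\R^d)$. Let $\Psi$ be the unsymmetrized product state with $\lfloor n_k/\lambda\rfloor$ particles in $u_k$. Its interaction energy is at most $\lambda D(\rho_\Psi)/2$. Moreover, $\lambda\lfloor n_k/\lambda\rfloor\to n_k$. Hence
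\[
\limsup_{\lambda\to0}\lambda^{-2s/d}C(s,\lambda)\le\frac{\Tr[(-\Delta)^s\gamma]+\frac12D(\rho_\gamma)}{\int\rho_\gamma^q}.
\]
By monotone convergence, operators of finite rank suffice to compute $C_{\rm H}(s)$. This proves the first assertion.

For fixed $\delta<0$, \eqref{eq:g} gives $g/\lambda\to\omega/|\delta|$ as $\lambda\to0$. Theorem~\ref{thm:main} and the first assertion thus show that
\[
C_{\rm H}(s)=(1+o(1))\big(\omega/(2|\delta|)\big)^{2s/d}\qquad\text{as }s\uparrow d/2 .
\]
Since $|\delta|^\delta\to1$, the second assertion follows.
\end{proof}

\end{document}
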